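# Short proofs of the He–Ye theorems on resolutions of noncommutative isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Ye proved that a right noetherian graded algebra of injective dimension two with a right quasi-resolution is CM-finite, and that its right quasi-resolutions are Morita equivalent. We prove this in half a page, using the left exactness of Hom and Nakayama's lemma. We also reprove their existence theorems, including the one for quadric hypersurfaces, without derived or stable categories.

## 1. Statements and earlier work

As in [HY], the base field $k$ has characteristic zero, although our arguments do not use this. Throughout, $A$ is a right noetherian, locally finite, bounded below $\mathbb Z$-graded algebra. Its modules are graded right modules, and homological dimensions are taken in the graded category. The symbols Hom, End and Ext denote sums over all degree shifts, and a subscript $0$ selects degree zero.

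Let $\operatorname{gr}A$ be the category of finitely generated modules, and let $\pi:\operatorname{gr}A\to\operatorname{qgr}A$ be its quotient by the finite-dimensional modules. Write $\operatorname{add}M$ for the summands of finite sums of shifts of $M$. Write $\Gamma N$ for the sum of the finite-dimensional submodules of $N$.

Suppose $\operatorname{injdim}A_A=d<\infty$. We recall the definitions of [HY].

- A module $N\in\operatorname{gr}A$ is *MCM* if $R^i\Gamma N=0$ for $i\ne d$. The algebra $A$ is *CM-finite* if it has finitely many indecomposable MCM modules up to isomorphism and shift. It is an *isolated singularity* if $\operatorname{qgr}A$ has finite global dimension.
- For $M\in\operatorname{gr}A$ put $B=\operatorname{End}_A(M)$ and $F=\operatorname{Hom}_A(M,-)$. The module $M$ is *small* if $B$ is right noetherian and $F$ maps $\operatorname{gr}A$ into $\operatorname{gr}B$.
- $B$ is a *right pre-resolution* of $A$ if $M$ is small and MCM, $B$ has right global dimension $d$, and $F$ induces an equivalence $\operatorname{qgr}A\simeq\operatorname{qgr}B$.
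- Let $J$ be the graded Jacobson radical of $B$. A right pre-resolution is a *right quasi-resolution* if $\operatorname{Ext}^i_B(B/J,B)=0$ for $i\neq d$, and $V=\operatorname{Ext}^d_B(B/J,B)$ satisfies $JV=0$ and is an invertible $B/J$-bimodule.

The main theorem is the following.

**Theorem A** ([HY, Theorem 0.3]). *Suppose $\operatorname{injdim}A_A=2$ and $A$ has a right quasi-resolution. Then $A$ is CM-finite, and any two right quasi-resolutions of $A$ are graded Morita equivalent.*

It comes with two existence theorems. Recall that $A$ is *AS-Gorenstein of dimension $d$ and parameter $l$* if it is connected graded and, on both sides, it is noetherian of injective dimension $d$, with $\operatorname{Ext}^d_A(k,A)=k(l)$ and $\operatorname{Ext}^i_A(k,A)=0$ for $i\ne d$.

**Theorem B** ([HY, Theorem 0.4]). *Let $A$ be an AS-Gorenstein isolated singularity of dimension $d$.*

1. *$\operatorname{End}_A(M)$ is right noetherian for every MCM module $M$.*
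2. *Suppose $d\ge2$ and $A$ is CM-finite. Let $M$ be the sum of representatives, including $A$, of the indecomposable MCM modules up to shift. Then $\operatorname{End}_A(M)$ is a right pre-resolution.*

**Theorem C** ([HY, Theorem 0.5]). *Let $S$ be a noetherian Koszul AS-regular algebra with Hilbert series $(1-t)^{-d-1}$. Let $w\in S_2$ be central and regular, and put $A=S/(w)$ and $\mathbb M=\Omega^d(k_A)(d)$. Let $C(A)$ be the Smith–Van den Bergh algebra, recalled in §4.*

1. *$\operatorname{End}_A(\mathbb M)_0\cong C(A)$.*
2. *$A$ is an isolated singularity if and only if this algebra is semisimple.*
3. *In that case, if $d\ge2$, then $\operatorname{End}_A(\mathbb M\oplus A)$ is a right pre-resolution.*

The condition $d\geq2$ in C(3) is implicit in [HY], whose proof uses B(2). It is necessary, as we show in §5.

**Earlier work.** Morita uniqueness in dimension two is known for module-finite algebras by Iyama–Reiten [IR] and Iyama–Wemyss [IW]. Qin–Wang–Zhang proved uniqueness and CM-finiteness for Auslander regular resolutions [QWZ1, QWZ2]. More recently, Li–Shen–Wu [LSW] and Li–Wu [LW] treated AS-Gorenstein and balanced Cohen–Macaulay isolated singularities, using cluster tilting and a Morita theory for quotient categories. These results concern two-sided noetherian algebras.

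The only proof I know of the one-sided Theorem A is that of [HY]. It computes local cohomology over $B$ by direct limits and converts the result into Ext-vanishing. It then applies a generalized Auslander–Buchsbaum formula, proved by a spectral sequence, and returns to $A$ through the section functor of $\pi$.

The proof of Theorem C in [HY] uses derived Koszul duality and Buchweitz's equivalence, following [SV]. Part (2) is quoted there from [HY2, MU].

**What is new.** The theorems are due to He and Ye. This paper contributes the following.

- A proof of Theorem A (§2) that needs no local cohomology over $B$, depth formula, spectral sequence or section functor. As in [HY], the aim is to show that $FN$ is projective. We do so by pulling the resolution of $B/J$ back to $A$.
- A direct proof of Theorem C (§4), including both directions of (2), from one explicit periodic complex.
- An example (§5) showing that Theorem A fails for pre-resolutions.

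Section 3 condenses known arguments, so that no result of [HY] has to be quoted. Section 2 is independent of the later sections.

## 2. Proof of Theorem A

Let $B=\operatorname{End}_A(M)$ be a right quasi-resolution. Since $B$ is locally finite and bounded below, $B/J$ is finite-dimensional and finitely generated $B$-modules have projective covers. We use two formal facts.

**(a)** *For $M'\in\operatorname{add}M$, the functor $F$ gives $\operatorname{Hom}_A(M',N)\cong\operatorname{Hom}_B(FM',FN)$. Every finitely generated projective $B$-module has the form $FM'$.*

The first claim is clear for $M'=M$ and follows in general by additivity. The second follows by splitting idempotents.

**(b)** *If $N$ is MCM and $X\in\operatorname{gr}A$, then $\pi$ gives $\operatorname{Hom}_A(X,N)_0\cong\operatorname{Hom}_{\operatorname{qgr}A}(\pi X,\pi N)$.*

Indeed, let $D$ be finite-dimensional. Since $\Gamma N=R^1\Gamma N=0$, we have $\operatorname{Hom}_A(D,N)=0$, and every extension $0\to N\to Y\to D\to0$ is split by $\Gamma Y\cong D$. So $\operatorname{Hom}_A(X,N)_0\cong\operatorname{Hom}_A(X',N)_0$ for each submodule $X'\subseteq X$ of finite codimension. The Hom in $\operatorname{qgr}A$ is by definition the direct limit of these groups.

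**Proof of Theorem A.** Let $N$ be MCM. We show that $N\in\operatorname{add}M$.

*Step 1.* By (a), there is a complex $M_2\to M_1\to M_0$ in $\operatorname{add}M$ giving a projective resolution
$$0\to FM_2\to FM_1\to FM_0\to B/J\to0 .$$
Since $\pi(B/J)=0$ and $F$ induces an equivalence, the sequence $\pi M_2\to\pi M_1\to\pi M_0\to0$ is exact. By left exactness of Hom and by (b), applied to all shifts of $N$, the sequence
$$0\to\operatorname{Hom}_A(M_0,N)\to\operatorname{Hom}_A(M_1,N)\to\operatorname{Hom}_A(M_2,N)$$
is exact. By (a), this complex is $\operatorname{Hom}_B(FM_\bullet,FN)$. Hence $\operatorname{Ext}^1_B(B/J,FN)=0$.

*Step 2.* By (a), a projective cover of $FN$ has the form $Fp$, where $p:M'\to N$ and $M'\in\operatorname{add}M$. Let $K\subseteq(FM')J$ be its kernel. The functor $\operatorname{Ext}^2_B(B/J,-)$ is right exact, so on $\operatorname{gr}B$ it is $-\otimes_BV$. Step 1 therefore gives an exact sequence
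$$0\to K\otimes_BV\to FM'\otimes_BV .$$
The last map is zero, because $K\subseteq (FM')J$ and $JV=0$. Thus
$$(K/KJ)\otimes_{B/J}V=K\otimes_BV=0.$$
As $V$ is invertible, $K=KJ$, and $K=0$ by Nakayama's lemma. So $Fp$ is an isomorphism. Then $\pi p$ is an isomorphism, and so is $p$, by (b) for $M'$ and $N$.

The MCM modules are therefore exactly the objects of $\operatorname{add}M$, and $A$ is CM-finite by Krull–Schmidt. If $\widetilde M$ gives a second right quasi-resolution, then $\operatorname{add}\widetilde M=\operatorname{add}M$. So $F\widetilde M$ is a graded progenerator over $B$, and its endomorphism algebra is $\operatorname{End}_A(\widetilde M)$ by (a). ∎

Fact (a) is Auslander's projectivization, and $M_\bullet$ plays the role of his almost split and fundamental sequences [Au]. The use of minimality in Step 2 is borrowed from the classical Auslander–Buchsbaum argument in projective dimension one.

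## 3. Proof of Theorem B

In §§3–4, $A$ is AS-Gorenstein of dimension $d$. We use three standard facts.

**(G1)** A module $N\in\operatorname{gr}A$ is MCM if and only if $\operatorname{Ext}^{i}_A(N,A)=0$ for all $i>0$. If $N\neq0$ is MCM, the least $i$ with $\operatorname{Ext}_A^i(k,N)\ne0$ is $d$, and $N$ embeds in a finitely generated free module with MCM cokernel. These statements follow from local duality and duality for MCM modules [Jo, Bu].

**(G2)** $\operatorname{Ext}^i_A(k,Y)$ is finite-dimensional for all $i$ and all $Y\in\operatorname{gr}A$ [YZ].

**(G3)** For finitely generated modules over any right noetherian, locally finite $\mathbb N$-graded algebra,
$$\operatorname{Ext}^i_{\operatorname{qgr}}(\pi X,\pi Y)=\varinjlim_n\operatorname{Ext}^i(X_{\ge n},Y)_0$$
by [AZ, Proposition 7.2].

The next lemma is known (compare [SV, Ue]).

**Lemma 1.** *If $A$ is an isolated singularity and $X$ is MCM, then $\operatorname{Ext}^1_A(X,Y)$ is finite-dimensional for all $Y\in\operatorname{gr}A$.*

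*Proof.* Take $i\geq1$ larger than the global dimension of $\operatorname{qgr}A$, and put $Y'=\Omega^{i-1}Y$. By (G1), $\operatorname{Ext}^1(X,Y)\cong\operatorname{Ext}^i(X,Y')$. This space is locally finite and bounded below, so it suffices to bound it above.

By (G3), each homogeneous class in it vanishes on some $X_{\ge n}$, and so comes from $\operatorname{Ext}^i(X/X_{\ge n},Y')$. Suppose $X$ lives in degrees $\ge a$. By (G2), $\operatorname{Ext}^i(k,Y')$ lives in degrees $\le b$ for some $b$. The composition factors of $X/X_{\ge n}$ are $k(-j)$ with $j\ge a$. Hence $\operatorname{Ext}^i(X/X_{\ge n},Y')$ lives in degrees $\le b-a$, for every $n$. ∎

**Proposition 2.** *Let $M\in\operatorname{gr}A$, and suppose $\operatorname{Ext}^1_A(M,Y)$ is finite-dimensional for all $Y\in\operatorname{gr}A$. Put $B=\operatorname{End}_A(M)$.*

1. *$M$ is small.*
2. *If $A$ is a summand of $M$, then $F$ induces an equivalence $\operatorname{qgr}A\simeq\operatorname{qgr}B$.*
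3. *If moreover $\operatorname{add}M$ is the category of MCM modules, then $d\le\operatorname{r.gldim}B\le\max(2,d)$.*

The argument for (1) is essentially that of [HY, Theorem 3.2]. The argument for (3) is Auslander's, as in [Le].

*Proof.* By hypothesis, $F$ sends surjections to maps with finite-dimensional cokernel.

(1) Let $I\subseteq FN$ be a graded submodule, where $N\in\operatorname{gr}A$. Put $N'=\sum_{f\in I}f(M)$. Finitely many homogeneous $f_i\in I$ give a surjection $\bigoplus_i M(-\deg f_i)\to N'$. So $\sum_i f_iB$ has finite codimension in $FN'$. Since $\sum_i f_iB\subseteq I\subseteq FN'$, the module $I$ is finitely generated. Thus every $FN$ is noetherian, including $FM=B$.

(2) Let $e\in B$ be the projection onto $A$, so that $M\cong Be$. The left adjoint of $F$ is the exact functor $GX=X\otimes_BM=Xe$. Both $\pi F$ and $\pi G$ are exact and kill finite-dimensional modules, so they descend to the quotient categories.

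The counit $GF\to\mathrm{id}$ is an isomorphism. The unit $\mathrm{id}\to FG$ is an isomorphism on finitely generated projectives. Since $\pi$ and $\pi FG$ are exact, projective presentations show that $\pi\to\pi FG$ is an isomorphism.

(3) Put $n=\max(2,d)$. By projectivization, any $X\in\operatorname{gr}B$ has a projective resolution $FM_\bullet$ with $M_i\in\operatorname{add}M$. Applying $G$ shows that $M_\bullet$ resolves $GX$. Let $N=\ker(M_{n-1}\to M_{n-2})$. For $i>0$ we have
$$\operatorname{Ext}^i(N,A)=\operatorname{Ext}^{i+n}(GX,A)=0.$$
So $N\in\operatorname{add}M$, and the $n$-th syzygy $FN$ of $X$ is projective.

For the lower bound take $X=Fk$. Then $M_\bullet$ resolves $k$, and it has length at least $d$ because $\operatorname{Ext}^d(k,A)\ne0$. ∎

Lemma 1 and Proposition 2 together prove Theorem B.

## 4. Proof of Theorem C

We start from the standard facts underlying the definition of $C(A)$; see [ST] and [SV, Lemma 5.1]. The algebra $A$ is Koszul and AS-Gorenstein of dimension $d$ and parameter $d-1$. Its Koszul dual $E=A^!$ has a central regular element $z\in E_2$ with $E/zE=S^!$, and $S^!$ has Hilbert series $(1+t)^{d+1}$. One defines
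$$\Lambda=E[z^{-1}],\qquad C=C(A)=\Lambda_0 .$$
We take $E=\operatorname{Ext}^*_A(k_A,k_A)$ with the composition product. The opposite convention for $A^!$ replaces $C$ by $C^{\mathrm{op}}$.

### 4.1. A periodic complex

Let $(x_i)$ and $(\xi_i)$ be dual bases of $A_1$ and $E_1$, and let $*$ denote the $k$-dual. The Koszul resolution $P$ of $k_A$ is
$$P_n=E_n^*\otimes A(-n),\qquad \partial(\varphi\otimes a)=\sum_i\varphi(\xi_i\,\cdot\,)\otimes x_ia .$$
The same formula defines a complex
$$T_n=\Lambda_n^*\otimes A(-n),\qquad n\in\mathbb Z.$$
The algebra $\Lambda$ acts on $T$ from the left by chain maps, through $(\lambda\varphi)(b)=\varphi(b\lambda)$. Building such complexes from Clifford modules goes back to [BEH]; see [Go] for a noncommutative version.

Multiplication $z:E_n\to E_{n+2}$ is bijective for $n\ge d$, since $S^!_{n+2}=0$. So $T_n=P_n$ for $n\ge d$. The action of $z$ gives $T_{n+2}\cong T_n(-2)$, compatibly with $\partial$. Hence **$T$ is exact everywhere**. Put $L_n=\operatorname{coker}(T_{n+1}\to T_n)$, so that $\mathbb M=L_d(d)$.

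Since $z\in E_1E_1$, both $\Lambda_1\Lambda_{-1}$ and $\Lambda_{-1}\Lambda_1$ contain $1$. So for every $n\in\mathbb Z$ we can write
$$1=\sum_j a_jb_j,\qquad a_j\in\Lambda_n,\quad b_j\in\Lambda_{-n}.\tag{1}$$
This has two consequences.

- By the dual basis lemma, $\Lambda_n$ is a projective right $C$-module. So $\Lambda_n^*$ is an injective left $C$-module.
- The identity of $L_{d-n}(d-n)$ factors, through the maps $b_j$ and $a_j$, over a finite sum of copies of $\mathbb M$. In particular, $L_1$ is a summand of some $\mathbb M(-1)^r$.

### 4.2. The endomorphism algebra

By (1), $C$ acts faithfully on $\mathbb M_0=\Lambda_d^*$. So $C\to\operatorname{End}_A(\mathbb M)_0$ is injective.

Any $f\in\operatorname{End}_A(\mathbb M)_0$ lifts to a chain endomorphism of $P_{\ge d}$. Having degree zero, its components are $g_n^*\otimes1$ for linear maps $g_n:E_n\to E_n$. Commuting with $\partial$ means that $g_{n+1}(\xi_ib)=\xi_ig_n(b)$. So $g:E_{\ge d}\to E_{\ge d}$ is left $E$-linear.

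Choose $m$ with $2m\ge d$. For $b\in E_{\geq d}$,
$$z^mg(b)=g(bz^m)=b\,g(z^m).$$
Thus $g$ is right multiplication by $c=z^{-m}g(z^m)\in C$, and $f$ is the action of $c$. This proves C(1).

### 4.3. Suppose $C$ is semisimple

Let $N$ be an indecomposable nonfree MCM module. We show that a shift of $N$ is a summand of $\mathbb M$.

By (G1), there is an exact sequence $0\to N\to Q\to N'\to0$ with $Q$ free and $N'$ MCM. Since $\operatorname{Ext}^{d-1}(k,N')=0$, the nonzero space $\operatorname{Ext}^d(k,N)$ embeds in $\operatorname{Ext}^d(k,Q)$. Taking a coordinate and shifting $N$, we get a map $h:N\to A$ that is nonzero on $\operatorname{Ext}^d(k,-)$.

As $\operatorname{Ext}^d(k,A)=k(d-1)$, some class of degree $1-d$ has nonzero image. Represent it by a map
$$g:(\Omega^dk)(d-1)=\mathbb M(-1)\to N.$$
Then $hg\neq0$. The map $h$ is not surjective, since $N$ has no free summand. So it lands in $A_{\ge1}=\Omega^1k$.

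Restriction of linear forms gives a surjection of free resolutions $T_{\ge1}\to P_{\ge1}$. Its kernel is a bounded complex of finitely generated free modules. Hence $L_1\to\Omega^1k$ is surjective, and its kernel $Z$ has finite projective dimension. By (G1), $\operatorname{Ext}^1(N,Z)=0$. So $h$ lifts to $L_1$, which is a summand of $\mathbb M(-1)^r$.

It follows that there is a map $u:N\to\mathbb M(-1)$ with $c:=ug\ne0$. By §4.2, $c\in C$. By semisimplicity, $e=c'c$ is a nonzero idempotent for some $c'\in C$. The composite
$$e\mathbb M(-1)\xrightarrow{\ g\ }N\xrightarrow{\ ec'u\ }e\mathbb M(-1)$$
is the identity. Hence $N\cong e\mathbb M(-1)$.

The module $M=\mathbb M\oplus A$ is MCM by (G1), so $\operatorname{add}M$ is the category of MCM modules. Also $\operatorname{Ext}^1(M,Y)$ is a shift of $\operatorname{Ext}^{d+1}(k,Y)$, which is finite-dimensional by (G2). Thus all of Proposition 2 applies, and $B=\operatorname{End}_A(M)$ is a right pre-resolution when $d\ge2$.

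For every $d$, the algebra $B$ has finite right global dimension. It is $\mathbb N$-graded, because $M$ is generated in degree zero. By (G3), $\operatorname{qgr}A\simeq\operatorname{qgr}B$ has finite global dimension. So $A$ is an isolated singularity.

### 4.4. Suppose $A$ is an isolated singularity

It remains to show that $C$ is semisimple.

In each internal degree $j$, the complex $T$ is an exact complex of injective $C$-modules that vanishes in positions $n>j$. It therefore splits over $C$, and each $L_n$ is $C$-injective.

For a finite-dimensional left $C$-module $U$, write $(-)^U=\operatorname{Hom}_C(U,-)$. Then $T^U$ is an exact complex of free $A$-modules, with $T_n^U$ generated in degree $n$ and with cokernels $L_n^U$. The contravariant functor $U\mapsto\mathbb M^U$ is exact. Each $\mathbb M^U$ is a $d$-th syzygy, hence MCM. Periodicity gives $\Omega^2\mathbb M^U\cong\mathbb M^U(-2)$.

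We claim that $\operatorname{Ext}^i(k,L^U_n)$ is concentrated in degree $n-i$. Consider the exact sequence
$$\operatorname{Ext}^{i-1}(k,L^U_{n-1})\to\operatorname{Ext}^i(k,L^U_n)\to\operatorname{Ext}^i(k,T^U_{n-1}).$$
The left term lies in degree $n-i$, by induction on $i$. The right term vanishes unless $i=d$, when it lies in degree $(n-1)+(1-d)=n-i$. This proves the claim. In particular,
$$\operatorname{Ext}^i(\mathbb M,\mathbb M^U)_0=\operatorname{Ext}^{i+d}(k,L_d^U)_0=0\qquad(i\ge1).\tag{2}$$

Let $(H_i)$ be the statement that $\operatorname{Ext}^i(\mathbb M^U,\mathbb M^W)_0=0$ for all finite-dimensional $U$ and $W$. By periodicity,
$$\operatorname{Ext}^{2m+1}(\mathbb M^U,\mathbb M^W)_0\cong\operatorname{Ext}^1(\mathbb M^U,\mathbb M^W)_{2m}.$$
By Lemma 1, this vanishes for large $m$. One $m$ serves for the finitely many pairs of simple modules, and then for all $U,W$ by induction on length. So $(H_{2m+1})$ holds.

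An exact sequence $0\to U'\to C^r\to U\to0$ gives an exact sequence
$$0\to\mathbb M^U\to\mathbb M^r\to\mathbb M^{U'}\to0.$$
By (2), $\operatorname{Ext}^i(\mathbb M^U,\mathbb M^W)_0$ embeds in $\operatorname{Ext}^{i+1}(\mathbb M^{U'},\mathbb M^W)_0$ for $i\ge1$. So $(H_{i+1})$ implies $(H_i)$, and $(H_1)$ holds.

The functor $U\mapsto\mathbb M^U$ therefore takes short exact sequences to split ones. It takes right multiplication by $c$ on $C$ to the action of $c$ on $\mathbb M$. Hence the kernel and image of $c:\mathbb M\to\mathbb M$ are direct summands. So $c=cc'c$ for some $c'\in\operatorname{End}_A(\mathbb M)_0=C$.

If $c$ lies in the radical of $C$, then $1-c'c$ is invertible, and so $c=0$. Thus the finite-dimensional algebra $C$ is semisimple. Together with §4.3, this proves C(2) and C(3). ∎

## 5. Two hypotheses that cannot be dropped

**Theorem C(3) needs $d\ge2$.** Suppose $B=\operatorname{End}_A(\mathbb M\oplus A)$ had right global dimension at most one. Take a free cover $Q\to\mathbb M$. The image of $FQ\to F\mathbb M$ would be projective, so $F\Omega\mathbb M\to FQ$ would split. Applying $G$ shows that $\mathbb M$ would be projective. This is impossible, since the minimal resolution $P$ is infinite.

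**Theorem A fails for pre-resolutions.** Let $R=k[x,y]$ with its standard grading, and put
$$A=\begin{pmatrix}k[x]&R\\0&R\end{pmatrix}.$$
This algebra is right noetherian. A right $A$-module is a $k[x]$-linear map $\phi:U\to W$ from a $k[x]$-module to an $R$-module. Up to shift, the indecomposable projectives are $Q_1=(k[x]\subset R)$ and $Q_2=(0\subset R)$. Let $S_1$ and $S_2$ be their simple tops.

The Koszul complex of $R$ resolves $S_2$, and $S_1$ has the resolution
$$0\to Q_2(-1)\to Q_1(-1)\oplus Q_2\to Q_1\to S_1\to0 .$$
So $\operatorname{r.gldim}A=2$. Also $\operatorname{injdim}A_A=2$, since $\operatorname{Ext}^2(S_2,Q_2)\ne0$.

For $N=(U\to W)$ we have $\operatorname{Ext}^i_A(S_2,N)=\operatorname{Ext}^i_R(k,W)$. Omitting shifts, $\operatorname{Ext}^*_A(S_1,N)$ is the cohomology of
$$U\to U\oplus W\to W,\qquad u\mapsto(xu,\phi u),\qquad (u,v)\mapsto\phi u-xv .$$

Take $N=Q_2$ or $N=N_n=(y^nk[x]\subset R)$ with $n\geq0$. Then $W=R$ and $U\cap xR=xU$. So $\operatorname{Ext}^i(S_j,N)=0$ for $i=0,1$ and $j=1,2$. Since $R^i\Gamma=\varinjlim_m\operatorname{Ext}^i(A/A_{\ge m},-)$, these modules are MCM.

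In particular $A=N_0\oplus Q_2$ is MCM, so $A$ is a right pre-resolution of itself. But each $N_n$ is indecomposable, since $\operatorname{End}(N_n)_0=k$. No two are isomorphic up to shift, because $n$ is the difference between the degrees of the generators of $U$ and $W$. Thus $A$ is not CM-finite.
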